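\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PC}{\mathbb{P}_{\mathbb{C}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete groups of automorphisms of $\mathbb{P}^n_{\mathbb{C}}$]
{On discrete groups of automorphisms of $\mathbb{P}^n_{\mathbb{C}}$ with compact or finite volume quotient}
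\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cano and Seade proved that an infinite quasi-cocompact subgroup of $\PSL(3,\C)$ is complex hyperbolic or virtually affine. We extend their theorem to every dimension $n\ge2$, for actions on open sets which miss a hyperplane; this condition always holds when $n=2$. For open sets which miss an algebraic hypersurface, we show that the alternative ``complex hyperbolic or virtually reducible'' holds if and only if $n+1$ is prime. We classify the divisible domains contained in $(\C^*)^n$, and deduce that a bounded divisible domain is a ball, with no hypothesis on its boundary. In dimension two we also replace compactness of the quotient by finiteness of its volume.
\end{abstract}

\maketitle

\section*{Introduction}

Every compact Riemann surface is the quotient of a domain in $\PC^1$ by a group of M\"obius transformations. In higher dimensions few compact manifolds arise in this way, and one may hope to describe the groups and the domains involved.

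Let $\Gamma\subset\PSL(n+1,\C)$ be a discrete group acting properly discontinuously on an invariant open set $O\subset\PC^n$. Following \cite{CS}, we say that $\Gamma$ is \emph{quasi-cocompact} on $O$ if some connected component $\Omega$ of $O$ has compact quotient by its stabilizer $\Gamma_\Omega$. The domain $\Omega$ is then called \emph{divisible}. A \emph{ball} is the image of the unit ball of $\C^n$ under a projective transformation, and $\Gamma$ is \emph{complex hyperbolic} if it preserves a ball. It is \emph{virtually affine} if a finite index subgroup preserves a hyperplane, and \emph{virtually reducible} if a finite index subgroup preserves some non-empty proper projective subspace.

The main theorem of Cano and Seade \cite{CS} says that for $n=2$ an infinite quasi-cocompact group is complex hyperbolic or virtually affine. Their proof rests on the classification of compact complex surfaces with a projective structure \cite{KO,K1}. In higher dimensions such a classification exists for projective algebraic manifolds, by Jahnke and Radloff \cite{JR}, but the quotients $\Omega/\Gamma_\Omega$ need not be K\"ahler. Zimmer \cite{Z1,Z2} proved in all dimensions that a bounded domain with $C^1$ boundary and cocompact projective automorphism group is a ball; see \cite{Ga} for the general rigidity question in flag manifolds. Domains of discontinuity in $\PC^n$, with no assumption on the quotient, are studied in \cite{CLSS}.

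We use the following fact from \cite[\S5.2]{CS}:
\begin{equation}\tag{L}\label{e:line}
\text{if $n=2$ and $\Gamma$ is infinite, then $O$ misses a projective line.}
\end{equation}
Our first theorem shows what this property implies in any dimension.

\begin{Thm}\label{t:1}
Let $n\ge2$ and let $\Gamma\subset\PSL(n+1,\C)$ be quasi-cocompact on an open set $O$ which misses a hyperplane. Then one of the following holds:
\begin{enumerate}
\item $O$ is a ball and $\Gamma$ is a cocompact lattice in $\PU(n,1)$.
\item $\Gamma$ is virtually affine.
\item A finite index subgroup of $\Gamma$ preserves a linear projection $\pi:\PC^n\dashrightarrow\PC^m$, defined on $O$, with $1\le m\le n-2$. The image $\pi(\Omega)$ is a ball if $m\ge2$, and a divisible domain omitting at least three points if $m=1$.
\end{enumerate}
\end{Thm}

Case (3) is empty for $n=2$. So Theorem \ref{t:1} contains the theorem of Cano and Seade, and gives a proof of it which does not use the classification of surfaces. In Section \ref{s:ex} we show that case (3) is needed for every $m$ with $1\le m\le n-2$.

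Some hypothesis on $O$ is necessary, because of the Schottky groups that exist in odd dimensions \cite{No,SV}. If the hyperplane is replaced by an arbitrary hypersurface, the answer depends on the arithmetic of $n+1$.

\begin{Thm}\label{t:2}
For $n\ge2$ the following are equivalent:
\begin{enumerate}
\item $n+1$ is prime.
\item Every subgroup of $\PSL(n+1,\C)$ which is quasi-cocompact on an open set missing an algebraic hypersurface is complex hyperbolic or virtually reducible.
\end{enumerate}
\end{Thm}

Next we describe the domains. Given $\C^{n+1}=V_1\oplus\dots\oplus V_r$ and domains $D_a\subset\PP(V_a)$, their \emph{join} is
\[
\{[v_1+\dots+v_r]:\ 0\ne v_a\in V_a,\ [v_a]\in D_a\text{ for all }a\}.
\]
The following is a complex counterpart of Vey's decomposition of divisible convex cones \cite{Ve}. Unlike in the real case, the factors of dimension at least two are all symmetric.

\begin{Thm}\label{t:3}
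Let $\Omega\subset\PC^n$ be a domain which misses $n+1$ hyperplanes in general position. Then $\Omega$ is divisible if and only if it is a join of domains, each of which is a point, a ball, or a divisible domain in $\PC^1$ omitting at least three points.
\end{Thm}

Finally we weaken compactness. Volume refers here to the Kobayashi--Eisenman measure, which is intrinsic and is finite on compact quotients.

\begin{Thm}\label{t:4}
Let $\Gamma\subset\PSL(3,\C)$ be discrete, and let $O\subset\PC^2$ be a maximal invariant open set where it acts properly discontinuously. Suppose that some component $\Omega$ of $O$ has finitely generated stabilizer, and that $\Omega/\Gamma_\Omega$ has finite volume. Then either $\Gamma$ is virtually reducible, or $O$ is a ball and $\Gamma$ is a lattice in $\PU(2,1)$.
\end{Thm}

Here ``reducible'' cannot be replaced by ``affine''; see Section \ref{s:ex}. We also obtain two statements about bounded domains. Recall that a domain is \emph{$\C$-convex} if its non-empty intersections with complex lines are connected and simply connected.

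\begin{Cor}\label{c:1}
For $n\ge2$, a divisible domain which is bounded in $\C^n$ is a ball.
\end{Cor}

\begin{Cor}\label{c:2}
For $n\ge2$, a bounded $\C$-convex domain in $\C^n$ which has a quotient of finite volume by a discrete group of projective transformations is a ball.
\end{Cor}

The theorem of \cite{Z1} assumes a compact quotient, $\C$-convexity and a $C^1$ boundary. Corollary \ref{c:1} drops the last two hypotheses. Corollary \ref{c:2} weakens the first and drops the third. Corollary \ref{c:1} can also be obtained by combining the Aubin--Yau theorem with \cite{KO} and \cite{MY,K2}, although we have not found it stated for $n\ge3$.

Two questions are not settled here. We do not know whether the hypersurface can be removed from Theorem \ref{t:2} when $n+1\ge5$ is prime. Nor do we know whether Theorem \ref{t:4} holds for $n\ge3$ when $O$ misses a hyperplane.

\smallskip
The proofs go as follows. The hyperplanes missing $O$ provide normalized coordinates around each point (Section \ref{s:hyp}), in the spirit of Benz\'ecri's compactness theorem \cite{Be}. If these hyperplanes do not split into two independent families, the domain has a canonical K\"ahler--Einstein metric, which we estimate in those coordinates (Section \ref{s:ke}). Two integrations by parts then show that the domain is a ball (Section \ref{s:rig}). The first is a version of the theorem of Kobayashi and Ochiai on K\"ahler--Einstein manifolds with a projective structure \cite{KO}. The second is a version of the uniqueness of the projective structure on a ball quotient, due to Mok and Yeung \cite{MY} and Klingler \cite{K2}. We need both for unimodular groups that may be neither discrete nor cocompact, since projecting a discrete group can destroy discreteness. Section \ref{s:vol} obtains the required estimates from finiteness of the volume, and Section \ref{s:orth} excludes two classes of orthogonal groups. The theorems are proved in Section \ref{s:proofs}.

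\section{Preliminaries on families of hyperplanes}\label{s:hyp}

Put $V=\C^{n+1}$ and regard hyperplanes as points of $\PP(V^*)$. For an open set $O$, let $O^*$ be the closed set of hyperplanes which miss $O$.

Let $\Lambda\subset\PP(V^*)$ be a closed set spanning $V^*$. We write $\Omega(\Lambda)$ for the complement of the union of its hyperplanes, and $G(\Lambda)$ for its stabilizer in $\PGL(V)$. Given $x=[v]\in\Omega(\Lambda)$, normalize each $\varphi\in\Lambda$ by $\varphi(v)=1$.

\begin{definition}
A \emph{frame} at $x$ is a basis $\varphi_0,\dots,\varphi_n$ of normalized elements of $\Lambda$ such that every normalized $\varphi=\sum c_j\varphi_j\in\Lambda$ has $|c_j|\le2$ for all $j$. It is \emph{tight} if always $|c_j|\le1$.
\end{definition}

By Cramer's rule, a basis maximizing the modulus of the determinant is a tight frame. Given a frame, let $\Lambda_x$ be the set of the coefficient vectors $c$. It is a compact subset of $\{\sum c_j=1,\ |c_j|\le2\}$ which contains the standard basis $e_0,\dots,e_n$. In the coordinates $z_j=\varphi_j/\varphi_0$ we have $x=(1,\dots,1)$, and
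\begin{equation}\label{e:B}
|\varphi/\varphi_0-1|\le\tfrac12\quad\text{on }B=\{|z-x|<\tfrac1{4n}\},\quad\text{for all normalized }\varphi\in\Lambda .
\end{equation}
Thus $B\subset\Omega(\Lambda)$. We denote by $B'$ the concentric ball of half the radius.

We use the $G(\Lambda)$-invariant Finsler metric
\[
F(\xi)=\max_{\varphi,\psi\in\Lambda}|d\log(\varphi/\psi)(\xi)|,
\]
a variant of the complex Hilbert metric of Dubois \cite{Du}. By \eqref{e:B} it is equivalent on $B$ to the Euclidean metric, with constants depending only on $n$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item $F$ is complete.
\item Consider two frames. The matrices, with respect to them, of the $g\in G(\Lambda)$ which send some point of the first ball $B$ into the second lie in a compact subset of $\PGL(n+1,\C)$ depending only on $n$. In particular $G(\Lambda)$ acts properly on $\Omega(\Lambda)$.
\item A domain $D\subset\Omega(\Lambda)$ on which a subgroup of $G(\Lambda)$ acts cocompactly is a component of $\Omega(\Lambda)$.
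\item If the points $x_k$ stay in a compact subset of $\Omega(\Lambda)$ modulo $G(\Lambda)$, then every Hausdorff limit of the sets $\Lambda_{x_k}$ is projectively equivalent to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a path of length at most $L$ starting at $x$ we have $|\varphi|\ge e^{-L}\max_j|\varphi_j|$ for all normalized $\varphi\in\Lambda$. These inequalities define a compact subset of $\Omega(\Lambda)$.

(2) Lift $g$ so that $gz=z'$, where $z,z'$ are points of the two balls, written in homogeneous coordinates with $z_0=z_0'=1$. Each form $\varphi'_j$ of the second frame satisfies $\varphi_j'\circ g=\lambda\varphi$, with $\varphi\in\Lambda$ normalized for the first. Evaluating at $z$ and using \eqref{e:B} gives $|\lambda|\le3$. So the entries of $g$ are bounded by $6$, and likewise those of $g^{-1}$.

(3) Let $C\subset D$ be a compact set meeting every orbit in $D$. For some $\rho>0$ its $\rho$-neighbourhood lies in $D$. By invariance so does the $\rho$-neighbourhood of $D$. Hence $D$ is closed in $\Omega(\Lambda)$.

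(4) We may assume that the points $x_k$ and their frames converge. The limits of the frame vectors span $V^*$, because the coefficients $c_j$ are bounded. So they form a basis, and $\Lambda_{x_k}$ converges to $\Lambda$ written in this basis.
\end{proof}

Choose a basis $\varphi_0,\dots,\varphi_n$ in $\Lambda$, and join two indices $i,j$ if some element of $\Lambda$ has $c_ic_j\ne0$. The components of this graph give a decomposition $V^*=U_1\oplus\dots\oplus U_r$ with $\Lambda\subset\bigcup\PP(U_a)$. In any decomposition with this property each summand is spanned by part of the basis. So ours is the finest one, and it does not depend on the basis.

\begin{definition}
$\Lambda$ is \emph{indecomposable} if it spans $V^*$ and $r=1$. A component $\Omega$ of $\Omega(\Lambda)$ is \emph{uniform} if every Hausdorff limit of sets $\Lambda_{x_k}$, with $x_k\in\Omega$ and tight frames, is indecomposable.
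\end{definition}

An indecomposable set contains a finite indecomposable subset: take a basis and one element for each edge. Uniformity holds in the following two cases.
\begin{enumerate}
\item[(U1)] $\Lambda$ is indecomposable and a subgroup of $G(\Lambda)$ acts cocompactly on $\Omega$. This is Lemma \ref{l:basic}(4).
\item[(U2)] $\Lambda$ is connected. Indeed the limits are then connected and contain a basis.
\end{enumerate}

\section{The K\"ahler--Einstein metric}\label{s:ke}

For a smooth positive volume form $\mu$ put $\omega_\mu=i\partial\bar\partial\log\mu$. Call $\mu$ a \emph{subsolution} if $\omega_\mu>0$ and $\omega_\mu^n\ge\mu$. Call it \emph{K\"ahler--Einstein} if moreover $\omega_\mu^n=\mu$; then $\mathrm{Ric}(\omega_\mu)=-\omega_\mu$.

By a theorem of Cheng and Yau \cite{CY}, a bounded strictly pseudoconvex domain $D\subset\C^n$ with smooth boundary has a K\"ahler--Einstein volume form $\mu_D$ whose density tends to infinity at $\partial D$. Its metric $\omega_D$ is complete and dominates a multiple of the Euclidean metric. If $\sigma$ is a subsolution on an $n$-manifold $X$, and $f$ maps a neighbourhood of $\overline D$ holomorphically to $X$, then
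\begin{equation}\label{e:comp}
f^*\sigma\le\mu_D .
\end{equation}
Indeed, at a positive maximum of $f^*\sigma/\mu_D$ we have $f^*\omega_\sigma\le\omega_D$, so $f^*\sigma\le f^*\omega_\sigma^n\le\mu_D$ there.

The Kobayashi--Eisenman measure of $X$ has as density at $x$ the infimum of $(f^{-1})^*\mu_{\mathbb B^n}$ over the holomorphic maps $f:\mathbb B^n\to X$ with $f(0)=x$ which are non-singular at $0$. By \eqref{e:comp}, applied to balls of radius tending to $1$, it dominates every subsolution.

\begin{lemma}\label{l:barrier}
Let $\Phi=\{\varphi_0,\dots,\varphi_k\}$ be a finite indecomposable family. Then $\Omega(\Phi)$ has a subsolution $\sigma$ such that $\omega_\sigma$ is locally the pull-back of a Fubini--Study form by a holomorphic immersion. The same formula, with the same constants, gives such a subsolution for every family close to $\Phi$.
\end{lemma}

\begin{proof}
Assume that $\varphi_0,\dots,\varphi_n$ is a basis and work in the chart $\varphi_0=1$, with Euclidean volume form $d\lambda$. Put
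\[
t_j=\log|\varphi_j|^2,\qquad w=\max_jt_j-\min_jt_j,\qquad \sigma_a=e^{-\langle a,t\rangle}d\lambda\quad(a\in\R^{k+1}).
\]
Let $P$ be the convex hull of the indicator vectors $1_I$, where $I$ runs over the index sets of the bases in $\Phi$.

We claim that $P$ has interior in the hyperplane $\sum a_j=n+1$. Suppose that $\langle s,1_I\rangle$ does not depend on $I$. If $l>n$ and $\varphi_l$ has non-zero $j$-th coordinate, we can exchange $\varphi_j$ for $\varphi_l$ in the first basis, so $s_j=s_l$. Since the graph of $\Phi$ is connected, all the $s_j$ are equal. This proves the claim.

Choose $b\in P$ and $\delta>0$ with $b+\delta(e_i-e_j)\in P$ for all $i,j$. A linear function on $P$ is largest at a vertex, so
\begin{equation}\label{e:poly}
\max_I\sigma_{1_I}\ge e^{\delta w}\sigma_b .
\end{equation}
Let $\epsilon=\delta/(2n+1)$ and $\sigma=c\,\sigma_b\sum_je^{\epsilon t_j}$, with $c>0$. Then $\omega_\sigma$ is the pull-back of the Fubini--Study form by the locally defined immersion $[\varphi_0^\epsilon:\dots:\varphi_k^\epsilon]$. Explicitly,
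\[
\omega_\sigma=\epsilon^2\sum_{j<l}p_jp_l\;i\,\theta_{jl}\wedge\bar\theta_{jl},\qquad
\theta_{jl}=d\log\frac{\varphi_l}{\varphi_j},\qquad
p_j=\frac{e^{\epsilon t_j}}{\sum_le^{\epsilon t_l}}\ge\frac{e^{-\epsilon w}}{k+1}.
\]
For a basis $I$ and $j\in I$, the product of the forms $\theta_{jl}$, $l\in I\setminus\{j\}$, equals $\pm\det(\varphi_l)_{l\in I}\,dz/\prod_{l\in I}\varphi_l$. Hence $\omega_\sigma^n\ge c'e^{-2n\epsilon w}\sigma_{1_I}$ for every $I$, where $c'>0$ does not depend on $c$. By \eqref{e:poly}, $\omega_\sigma^n\ge c'e^{\epsilon w}\sigma_b$. As $t_j\le w$, this is at least $\sigma$ when $c=c'/(k+1)$.

For nearby families the same sets $I$ remain bases, with determinants bounded below. This gives the last assertion.
\end{proof}

The next proposition follows the exhaustion method of \cite{CY,MYau}. What we need in addition is the uniformity of the estimates.

\begin{proposition}\label{p:ke}
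Let $\Lambda$ be indecomposable and let $\Omega$ be a component of $\Omega(\Lambda)$. Then $\Omega$ has a K\"ahler--Einstein volume form $\mu$ invariant under all biholomorphisms.

Suppose that $x_k\in\Omega$ have frames for which $\Lambda_{x_k}$ converges to an indecomposable set. Then on the corresponding balls $B'$ the metric $\omega_\mu$ is equivalent to the Euclidean metric and has bounded derivatives of every order, uniformly in $k$.
\end{proposition}

\begin{proof}
View $\Omega$ in the affine chart of a frame. Each of its boundary points lies on a hyperplane missing $\Omega$, so it is pseudoconvex. Exhaust it by smooth strictly pseudoconvex domains $D_1\Subset D_2\Subset\cdots$. Let $\sigma$ be given by Lemma \ref{l:barrier} for a finite indecomposable subset of $\Lambda$. By \eqref{e:comp},
\begin{equation}\label{e:c0}
\sigma\le\mu_{D_{j+1}}\le\mu_{D_j}\le\mu_\beta\quad\text{on every Euclidean ball }\beta\Subset D_j .
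\end{equation}

Fix $D=D_j$. Put $h=\log(\sigma/\mu_D)\le0$, $\tau=\mathrm{tr}_{\omega_D}\omega_\sigma$ and $\Delta=\mathrm{tr}_{\omega_D}i\partial\bar\partial$. The Fubini--Study metric has bisectional curvature at most $2$, so the Chern--Lu inequality \cite{Lu} gives $\Delta\log\tau\ge-1-2\tau$. Since $\Delta h=\tau-n$,
\[
\Delta(\log\tau+3h)\ge\tau-3n-1 .
\]
Now $\tau$ is bounded on $D$ and $h\to-\infty$ at $\partial D$. So $\log\tau+3h$ has a maximum, at which $\tau\le3n+1$. Therefore $\tau e^{3h}\le3n+1$ everywhere, and
\begin{equation}\label{e:c2}
\omega_D\ge(3n+1)^{-1}(\sigma/\mu_D)^3\,\omega_\sigma .
\end{equation}

By \eqref{e:c0}, \eqref{e:c2} and $\omega_D^n=\mu_D$, the metrics $\omega_{D_j}$ are locally bounded above and below, uniformly in $j$. The interior Evans--Krylov estimate for the complex Monge--Amp\`ere equation \cite{Wa} and the Schauder estimates then bound all their derivatives. So $\mu_{D_j}$ converges smoothly to a K\"ahler--Einstein form $\mu$. By \eqref{e:comp}, $\mu$ is the largest subsolution on $\Omega$. Hence it is independent of all choices, and invariant.

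For the second assertion, choose a finite indecomposable subset of the limit containing $e_0,\dots,e_n$, and approximate it by subsets of $\Lambda_{x_k}$. By Lemma \ref{l:barrier} and \eqref{e:B}, the resulting $\sigma$ and $\omega_\sigma$ are bounded above and below on $B$, uniformly for large $k$. The estimates above on $B'$ depend only on these bounds.
\end{proof}

The sets $\Lambda_x$ form a relatively compact family. So if $\Omega$ is uniform, these estimates hold in every tight frame with the same constants. In that case $\omega_\mu$ is equivalent to $F$, and thus complete.

\section{A rigidity theorem}\label{s:rig}

Let $\Lambda$ be indecomposable and let $\Omega$ be a uniform component of $\Omega(\Lambda)$, with its K\"ahler--Einstein metric. Let $G\subset G(\Lambda)$ be a closed unimodular subgroup preserving $\Omega$. As the action is proper, there is a smooth function $\chi\ge0$ with $\int_G\chi(gx)\,dg=1$ for all $x$, whose support meets $GC$ in a compact set whenever $C$ is compact.

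We say that $G$ has \emph{finite covolume} if $\int\chi\mu<\infty$. This holds when $G$ is cocompact. For discrete $G$ it means that $\mu(\Omega/G)<\infty$.

\begin{lemma}\label{l:stokes}
Suppose that $G$ has finite covolume. If $X$ is a bounded, smooth, $G$-invariant complex vector field with $\dv X\ge0$, then $\dv X=0$.
\end{lemma}

\begin{proof}
Let $Y$ be an invariant Lipschitz vector field whose support is compact modulo $G$. Substituting $y=gx$ and using unimodularity,
\begin{align*}
\int\chi\,\dv Y\,\mu&=-\int_G\int(Y\chi)(x)\,\chi(gx)\,\mu(x)\,dg\\
&=-\int\chi(y)\;Y\Big(\int_G\chi(g^{-1}y)\,dg\Big)\,\mu(y)=0 .
\end{align*}
Take $Y=\eta_RX$, where $\eta_R=\max\{0,\min\{1,2-d(\cdot,Gx_0)/R\}\}$. Its support is compact modulo $G$ by completeness. We get $\int\chi\,\eta_R\,\dv X\,\mu=O(1/R)$. Let $R\to\infty$, and note that every orbit meets $\{\chi>0\}$.
\end{proof}

We use Borel's density theorem in the following form \cite[Ch.~V]{Ra}: a closed subgroup of finite covolume in a connected non-compact simple adjoint group is Zariski dense. Its Lie algebra is then an ideal, so it is a lattice or the whole group.

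\begin{theorem}\label{t:rig}
Suppose that $n\ge2$ and that $G$ has finite covolume. Then $\Omega$ is a ball, $\Omega(\Lambda)=\Omega$, and $G$ is a lattice in $\PU(n,1)$ or all of $\PU(n,1)$.
\end{theorem}

\begin{proof}
Let $g_{i\bar j}$ be the metric in an affine chart and $C^k_{ij}$ its Christoffel symbols. Put $C_j=C^l_{lj}=\partial_j\log\det g$ and
\[
S^k_{ij}=C^k_{ij}-\tfrac1{n+1}\big(\delta^k_iC_j+\delta^k_jC_i\big).
\]
The flat connections of two affine charts differ by a tensor of the form $\delta^k_i\theta_j+\delta^k_j\theta_i$. So $S$ is a well defined $G$-invariant tensor. It is symmetric in $i,j$ and trace free. By uniformity, $S$ and its covariant derivatives are bounded.

\smallskip
\emph{Step 1. The curvature is constant.} Let $R^k_{ij\bar l}=\partial_{\bar l}C^k_{ij}$, so that $[\nabla_{\bar l},\nabla_i]\xi^k=R^k_{ij\bar l}\xi^j$. The Einstein equation gives $\partial_{\bar l}C_j=g_{j\bar l}$. Hence
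\begin{equation}\label{e:W}
\nabla_{\bar l}S^k_{ij}=R^k_{ij\bar l}-\tfrac1{n+1}\big(\delta^k_ig_{j\bar l}+\delta^k_jg_{i\bar l}\big).
\end{equation}
By the second Bianchi identity,
\[
g^{m\bar l}\nabla_m\nabla_{\bar l}S^k_{ij}=\nabla_i\big(g^{m\bar l}R^k_{mj\bar l}\big)=\nabla_i\delta^k_j=0 .
\]
So the bounded invariant field $X^m=g^{m\bar l}\langle\nabla_{\bar l}S,S\rangle$ has $\dv X=|\bar\partial S|^2$. By Lemma \ref{l:stokes}, both sides of \eqref{e:W} vanish.

\smallskip
\emph{Step 2. The tensor $S$ vanishes.} Put $T_{ij}=\nabla_kS^k_{ij}$. Since $S$ is holomorphic and trace free, Step 1 gives
\[
\nabla_{\bar l}T_{ij}=R^k_{km\bar l}S^m_{ij}-R^m_{ki\bar l}S^k_{mj}-R^m_{kj\bar l}S^k_{im}
=\Big(1-\frac2{n+1}\Big)g_{k\bar l}S^k_{ij}.
\]
So the bounded invariant field $X^k=g^{i\bar p}g^{j\bar q}S^k_{ij}\overline{T_{pq}}$ satisfies
\[
\dv X=|T|^2+\frac{n-1}{n+1}|S|^2 .
\]
As $n\ge2$, Lemma \ref{l:stokes} gives $S=0$.

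\smallskip
\emph{Step 3. Conclusion.} The metric is complete and has constant negative holomorphic sectional curvature. So there is a holomorphic isometric covering $p:\mathbb B^n\to\Omega$. The Christoffel symbols of the ball are $(\delta^k_i\bar z_j+\delta^k_j\bar z_i)/(1-|z|^2)$, so its tensor $S$ vanishes too. Thus $p$ preserves the projective class of the flat connection. For $n\ge2$ such a map is the restriction of a projective transformation. Hence $\Omega$ is a ball.

Every point of $\partial\Omega$ lies on a hyperplane of $\Lambda$, which must be the tangent hyperplane there. For $n\ge2$ the tangent hyperplanes cover the complement of the ball, so $\Omega(\Lambda)=\Omega$. The assertion on $G$ follows from Borel's theorem.
\end{proof}

\begin{remark}
Unimodularity is essential. The product of two half-planes in $\C^2$ is homogeneous under affine maps, and the lines missing it form a connected spanning set.
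\end{remark}

In dimension one we have instead:

\begin{lemma}\label{l:planar}
Let $D\subset\PC^1$ be a domain omitting at least three points, and let $G\subset\PSL(2,\C)$ be a closed unimodular group acting cocompactly on $D$. Then either $G$ is discrete, or $D$ is a round disc and $G\cong\PSL(2,\R)$. In both cases $D$ is divisible.
\end{lemma}

\begin{proof}
Suppose that $G$ is not discrete. A hyperbolic Riemann surface with non-discrete automorphism group is conformally a disc, a punctured disc or an annulus. The last two have compact automorphism groups, so $D$ is conformally a disc. By Borel's theorem $G$ is its full automorphism group. The Schwarzian derivative of a Riemann map of $D$ is then invariant under the rotations about every point, so it vanishes. Hence $D$ is round.
\end{proof}

\section{Groups with a quotient of finite volume}\label{s:vol}

In this section $n=2$. We prove:

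\begin{proposition}\label{p:vol}
Let $\Gamma\subset\PSL(3,\C)$ be discrete and not virtually reducible, and let $\Lambda\subset\PP(V^*)$ be a minimal non-empty closed invariant set. Let $\Omega$ be a component of $\Omega(\Lambda)$. Suppose that the finite subgroups of $\Gamma_\Omega$ have bounded order and that $\mu(\Omega/\Gamma_\Omega)<\infty$. Then $\Omega$ is uniform.
\end{proposition}

The set $\Lambda$ is indecomposable, because its span and its finest decomposition are $\Gamma$-invariant. So $\mu$ is defined.

\begin{lemma}\label{l:clopen}
\begin{enumerate}
\item Every non-empty open subset of $\Lambda$ spans $V^*$.
\item If $A\ne\emptyset,\Lambda$ is open and closed in $\Lambda$, then its stabilizer in $\Gamma$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By minimality, finitely many translates of the open subset cover $\Lambda$. If it does not span, $\Lambda$ lies in a finite union of proper subspaces. The smallest such union is invariant, so $\Gamma$ is virtually reducible.

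(2) Suppose that $\gamma_k\to\infty$ preserve $A$. Since $\dim V^*=3$, after passing to a subsequence and possibly to inverses, the ratio of the two largest singular values of $\gamma_k$ on $V^*$ tends to infinity. So we may assume that $\gamma_k/\|\gamma_k\|$ converges to a map of rank one. By (1), both $A$ and $\Lambda\setminus A$ have points outside its kernel. Its image then lies in both of these closed sets, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:vol}]
Suppose that $x_k\in\Omega$ have tight frames for which $\Lambda_{x_k}$ converges to a set $\Lambda_\infty$ whose graph has components $I_1,\dots,I_r$, with $r\ge2$. For large $k$, the set $\Lambda_{x_k}$ splits into non-empty open and closed \emph{clusters} $\Lambda^1_k,\dots,\Lambda^r_k$, where $\Lambda_k^a$ converges to the part of $\Lambda_\infty$ supported in $I_a$. For $a\ne b$ put
\[
\epsilon_{ab}=\max\{|c_j|:\ c\in\Lambda_k^a,\ j\in I_b\}.
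\]
These numbers tend to $0$ as $k\to\infty$, and they are positive by Lemma \ref{l:clopen}(1).

\smallskip
\emph{Step 1. Moving the base points.} Let $\delta=1/20$ and
\[
\Pi_k=\{t\in\R^r:\ t_1=0,\ \ \epsilon_{ab}e^{t_b-t_a}\le\delta\ \text{ for all }a\ne b\}.
\]
For large $k$ this is a compact convex polytope containing $0$. For $t\in\Pi_k$, let $x(t)$ be the point with homogeneous coordinates $z_j=e^{t_b}$, $j\in I_b$. For $c\in\Lambda_k^a$ put $c'_j=c_jz_je^{-t_a}$ and $s=\sum c_j'$. Then $c'_j=c_j$ for $j\in I_a$, and $|c'_j|\le\delta$ otherwise. So $|s-1|\le3\delta$ for large $k$.

In particular no line of $\Lambda$ contains $x(t)$. Since $\Pi_k$ is connected, $x(t)\in\Omega$. The forms $\varphi_j/z_j$ are a frame at $x(t)$, in which $c$ becomes $c'/s$. In this frame:
\begin{equation}\label{e:gap}
\text{$\textstyle\sum_{j\in I_a}c_j$ is within $\frac14$ of $1$ on cluster $a$, and within $\frac14$ of $0$ on the others.}
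\end{equation}
Let $y_k=x(t)$, with $t$ a vertex of $\Pi_k$. The pairs $(a,b)$ for which equality holds at a vertex connect $\{1,\dots,r\}$. Passing to a subsequence, we assume that these pairs do not depend on $k$ and that $\Lambda_{y_k}$ converges to a set $\Lambda'$.

\smallskip
\emph{Step 2. The set $\Lambda'$ is indecomposable, but is not equivalent to $\Lambda$.} On cluster $a$ the coordinates indexed by $I_a$ have only been divided by $s$. So the edges of the graph of $\Lambda_\infty$ remain edges for $\Lambda'$. Each pair $(a,b)$ with equality adds an edge between $I_a$ and $I_b$. Hence $\Lambda'$ is indecomposable.

For such a pair, $\epsilon_{ba}e^{t_a-t_b}=\epsilon_{ab}\epsilon_{ba}/\delta\to0$. So the limit of cluster $b$ lies in a proper subspace, and it is open in $\Lambda'$ by \eqref{e:gap}. By Lemma \ref{l:clopen}(1), $\Lambda'$ is not projectively equivalent to $\Lambda$. By Lemma \ref{l:basic}(4), $y_k$ tends to infinity in $\Omega/\Gamma_\Omega$.

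\smallskip
\emph{Step 3. Volume.} By Proposition \ref{p:ke}, the balls $B'$ at the points $y_k$ have $\mu$-volume bounded below. By \eqref{e:gap} there is a neighbourhood $\mathcal N$ of the identity in $\PGL(3,\C)$, independent of $k$, such that an element of $\Gamma_\Omega$ whose matrix in the frame at $y_k$ lies in $\mathcal N$ preserves each cluster. By Lemma \ref{l:clopen}(2) such elements lie in a finite subgroup, so their number is bounded independently of $k$.

Cover the compact set of Lemma \ref{l:basic}(2) by finitely many sets $E$ with $E^{-1}E\subset\mathcal N$. We see that the number of $\gamma\in\Gamma_\Omega$ with $\gamma B\cap B\ne\emptyset$ is bounded too. So the images of the balls $B'$ in $\Omega/\Gamma_\Omega$ have volume bounded below. They have bounded diameter for the complete metric $F$, and their centres tend to infinity. Infinitely many of them are thus pairwise disjoint, which contradicts the finiteness of the volume.
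\end{proof}

\section{Orthogonal groups in even dimensions}\label{s:orth}

In this section $n=2m\ge2$. The first lemma is a Chern--Weil obstruction of a familiar kind; compare \cite{KOn}.

\begin{lemma}\label{l:quadric}
A subgroup of $\SO(n+1,\C)$ cannot be quasi-cocompact on an open set which misses the invariant quadric $\{q=0\}$.
\end{lemma}

\begin{proof}
Suppose it is. The group $\Gamma_\Omega$ is finitely generated, so by Selberg's lemma it has a torsion free subgroup of finite index. The quotient by this subgroup of the preimage of $\Omega$ in $\{q=1\}\subset V$ is a compact complex manifold $M$. It has a holomorphic Riemannian metric of curvature $1$ and a holomorphic volume form $\Theta$, which together give an $\SO(n,\C)$-structure.

In a local orthonormal coframe the curvature forms are $\theta_i\wedge\theta_j$. Their Pfaffian is a non-zero real multiple of $\Theta$. Its cohomology class does not depend on the connection. Since the structure group reduces to $\SO(n)$, this class is real. Hence
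\[
\int_M\Theta\wedge\overline\Theta=\int_M\Theta\wedge\Theta=0 .
\]
This is impossible, as $\Theta\wedge\overline\Theta$ is a positive volume form.
\end{proof}

\begin{lemma}\label{l:sym}
A non-elementary discrete group $\Gamma\subset\PSL(2,\C)$, acting on the space $\PC^n$ of binary forms of degree $2m$, is not quasi-cocompact.
\end{lemma}

\begin{proof}
Identify $\PC^1$ with the space of linear forms up to scalars. Let $E_\xi$ be the subspace of forms divisible by $\xi^m$. Let $Z$ be the proper algebraic set of forms divisible by the $(m+1)$-st power of some linear form. Note that $E_\xi\not\subset Z$.

Put $e_j=X^{m+j}Y^{m-j}$ for $|j|\le m$. After extraction, a divergent sequence in $\Gamma$ has the form $\gamma_k=a_kd_kb_k$, where $a_k\to a$ and $b_k\to b$ in $\SU(2)$, and $d_ke_j=s_k^je_j$ with $s_k\to\infty$. Its attracting and repelling points $\xi,\eta$ lie in the limit set of $\Gamma$, and
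\[
E_\xi=a\,\PP\langle e_j:j\ge0\rangle,\qquad E_\eta=b^{-1}\PP\langle e_j:j\le0\rangle .
\]

Suppose that $\Gamma$ is quasi-cocompact on $O$. We first show that $O$ misses $E_\xi$ for every limit point $\xi$ (compare \cite[Theorem E]{CLSS}). If both subspaces above met $O$, we could choose $b^{-1}[p]\in E_\eta\cap O$ and $a[q]\in E_\xi\cap O$ with $p_0=q_0=1$. Then $u_k=p+\sum_{j>0}s_k^{-j}q_je_j$ would satisfy $u_k\to p$ and $d_ku_k\to q$, contradicting proper discontinuity. So the closed invariant set of limit points $\xi$ with $E_\xi\cap O=\emptyset$ is non-empty. By minimality it is the whole limit set.

Now let $x\in\partial\Omega$. By cocompactness $x=\lim\gamma_kx_k$, where $\gamma_k$ diverges and $x_k\to x_\infty\in\Omega$. As $x_\infty\notin E_\eta$, the point $bx_\infty$ has a non-zero coordinate of positive index. Hence $x\in a\,\PP\langle e_j:j>0\rangle\subset Z$. Thus $\partial\Omega\subset Z$. Since $\PC^n\setminus Z$ is connected, it is contained in $\Omega$. But it meets every $E_\xi$, a contradiction.
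\end{proof}

\section{Proof of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:1}]
Among the subspaces of $V^*$ which have finite $\Gamma$-orbit and contain an element of $O^*$, choose one, $U$, of least dimension. If $\dim U=1$, then $\Gamma$ is virtually affine. So let $\dim U=m+1\ge2$, and let $\Gamma'$ be the stabilizer of $U$.

Put $\Lambda=O^*\cap\PP(U)$. Its span and the summands of its finest decomposition have finite orbits. By the choice of $U$, it is therefore indecomposable in $U$. The projection $\pi:\PP(V)\dashrightarrow\PP(U^*)=\PC^m$ is defined on $O$ and maps it into $\Omega(\Lambda)$. Let $G\subset G(\Lambda)$ be the closure of the image of $\Gamma'$.

\smallskip
\emph{Step 1. The group $G$ is unimodular.} Let $\mathfrak g\subset\mathfrak{sl}(U)$ be its Lie algebra and $\mathfrak r$ the radical. By Lie's theorem $\mathfrak r$ is triangular in some basis. So its nilpotent elements form a $G$-invariant subspace $\mathfrak n$, and the span $U'$ of $\mathfrak nU$ is a proper invariant subspace of $U$.

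Suppose $0\ne Y\in\mathfrak n$, and choose $\varphi\in\Lambda$ with $Y\varphi\ne0$. Then $[e^{tY}\varphi]$ converges, as $t\to\infty$, to a point of $\Lambda\cap\PP(U')$. This contradicts the choice of $U$, so $\mathfrak n=0$. The weights of $\mathfrak r$ on $U$ therefore separate the elements of $\mathfrak r$. They are permuted by $G$, so $G$ acts on $\mathfrak r$ through a finite group. It preserves the Killing form of $\mathfrak g/\mathfrak r$. Hence $|\det\mathrm{Ad}|=1$.

\smallskip
\emph{Step 2. The image of $\Omega$.} The group $\Gamma'\cap\Gamma_\Omega$ acts cocompactly on $D=\pi(\Omega)$. By Lemma \ref{l:basic}(3), $D$ is a component of $\Omega(\Lambda)$. Its stabilizer $G_D$ is open in $G$, so it is closed and unimodular, and it acts cocompactly on $D$.

If $m=1$, then $\Lambda$ has at least three points and Lemma \ref{l:planar} applies. If $m\ge2$, then by (U1) and Theorem \ref{t:rig}, $D=\Omega(\Lambda)$ is a ball. For $m=n$ this gives case (1), and for $m\le n-2$ we are in case (3).

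\smallskip
\emph{Step 3. The case $m=n-1$.} We show that $\Gamma'$ is affine. First, $\Gamma'$ acts irreducibly on $U$. For $m\ge2$ this follows from Borel's theorem. For $m=1$, take a divergent sequence in $G$. Its attracting and repelling points in $\PP(U)$ lie in $\Lambda$. A fixed point of $\Gamma'$ would be one of them, against the choice of $U$.

Write $V=\C\oplus U^*$, where $\C$ is the annihilator of $U$. The projective transformations preserving $U$ and acting trivially on $\PP(U^*)$ are the maps
\[
(z,w)\longmapsto(\alpha z+\ell(w),w),\qquad\alpha\in\C^*,\ \ell\in U .
\]
They form a connected solvable normal subgroup of the stabilizer of $U$. Auslander's theorem \cite[Theorem 8.24]{Ra} says that the closure of the image of a discrete group in the quotient by such a subgroup has solvable identity component. So $G_D$ is not all of $\PU(m,1)$. By Theorem \ref{t:rig} and Lemma \ref{l:planar}, $G$ is discrete.

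Let $N$ be the kernel of $\Gamma'\to G$. If $N$ were finite, only finitely many $\Gamma'$-translates of a compact subset of $\Omega$ would meet a given fibre of $\pi$. By cocompactness the fibres of $\Omega\to D$ would be compact. But they are non-empty open subsets of $\C$. So $N$ is infinite. Let $N_0\subset U$ be its subgroup of elements with $\alpha=1$.

Suppose $N_0\ne0$. Its complex span is $\Gamma'$-invariant, so it is $U$. For $[w]\in D$, the group $N_0$ acts properly discontinuously on the fibre of $O$ over $[w]$, by the translations $z\mapsto z+\ell(w)$. Hence it has rank at most $2$. It follows that $m=1$, that $N_0$ has a $\Z$-basis $\ell_1,\ell_2$ which is a basis of $U$, and that $\ell_1/\ell_2$ is finite and not real on $D$. In this coordinate $D$ lies in the upper or lower half-plane, and $G_D\subset\PSL(2,\Z)$. Since $G_D$ acts cocompactly on $D$ by hyperbolic isometries, $D$ is the whole half-plane, as in Lemma \ref{l:basic}(3). This is impossible, because $\PSL(2,\Z)$ is not cocompact.

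So $N_0=0$, and $N$ is abelian. Each non-trivial element of $N$ fixes pointwise a unique hyperplane, namely $\{(1-\alpha)z=\ell(w)\}$. Since the elements commute, this hyperplane is the same for all of them. As $N$ is normal, $\Gamma'$ preserves it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
For composite $n+1$, counterexamples to (2) are given in Proposition \ref{p:comp}. Let $n+1$ be prime. Let $\Gamma$ be quasi-cocompact on $O$ and not virtually reducible, and let $f$ be a homogeneous polynomial of degree $d\ge1$ without zeros on $O$. By Theorem \ref{t:1} it is enough to show that $O$ misses a hyperplane. For this we may pass to finite index subgroups.

Let $H$ be the identity component of the complex Zariski closure of the preimage of $\Gamma$ in $\SL(V)$. It is irreducible, hence semisimple. We may assume that $\Gamma$ is the image of a Zariski dense subgroup of $H$. By Gabber's classification of irreducible semisimple groups in prime dimension \cite[Theorem 1.6]{Kz}, $H$ is one of
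\[
\SL(n+1,\C),\qquad\SO(n+1,\C),\qquad G_2\ \ (n=6),\qquad\mathrm{Sym}^n\,\SL(2,\C).
\]
The last case is excluded by Lemma \ref{l:sym}.

Since $H$ is simple, the identity component of the real Zariski closure is either $H$ or a real form of $H$. It is non-compact because $\Gamma$ is infinite and discrete. As $n+1$ is odd, the possible real forms are $\SL(n+1,\R)$, $\SU(p,q)$, $\SO(p,q)$ and the split form of $G_2$. A Zariski dense subgroup of a real semisimple group contains an $\R$-regular element \cite[Appendix]{BL}. In each of the groups listed, such an element $\gamma$ has a unique eigenvalue $\lambda$ of largest modulus on $V$, and this eigenvalue is simple. So $\lambda^{-k}\gamma^kv\to\varphi(v)u$, for some non-zero $u\in V$ and $\varphi\in V^*$.

For $\beta\in\Gamma$, the polynomials $\lambda^{-kd}f\circ\beta\gamma^k$ have no zeros on $O$, and they converge to $f(\beta u)\varphi^d$. If $f(\beta u)\ne0$ for some $\beta$, then by Hurwitz's theorem $O$ misses the hyperplane $\varphi=0$, as required. Otherwise $f$ vanishes on $Hu$. This is impossible for $H=\SL(n+1,\C)$. In the other two cases $u$ is isotropic, since $|\lambda|>1$, and $H$ is transitive on the invariant quadric. So $O$ misses that quadric, contradicting Lemma \ref{l:quadric}.
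\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose that $\Omega$ is divisible, and let $\Lambda=\Omega^*$, which spans $V^*$. By Lemma \ref{l:basic}, $\Omega$ is a component of $\Omega(\Lambda)$, and its stabilizer $G$ in $\PGL(V)$ is closed and acts properly. The group $G$ contains a cocompact lattice, so it is unimodular.

Let $V^*=\bigoplus U_a$ be the finest decomposition of $\Lambda$, let $V=\bigoplus V_a$ be the dual decomposition, and put $\Lambda_a=\Lambda\cap\PP(U_a)$. Then $\Omega(\Lambda)$ is a $(\C^*)^{r-1}$-bundle over $\prod\Omega(\Lambda_a)$. So $\Omega$ is the join of components $D_a$ of the sets $\Omega(\Lambda_a)$.

Let $G_a$ be the stabilizer of $D_a$ in $G(\Lambda_a)$. The finite index subgroup of $G$ preserving each $V_a$ is a central extension of $\prod G_a$ by $(\C^*)^{r-1}$. Hence each $G_a$ is unimodular and acts cocompactly on $D_a$. Since $\Lambda_a$ is indecomposable, Theorem \ref{t:rig} and Lemma \ref{l:planar} show that $D_a$ is of one of the stated types.

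Conversely, balls are divisible by \cite{Bo}. Let $\Gamma_a\subset\SL(V_a)$ be the preimage of a group dividing $D_a$. The join is a principal bundle over $\prod D_a$, whose group $(\C^*)^{r-1}$ acts by scalars on the summands. It is divided by the image of $\prod\Gamma_a\times\Z^{r-1}$, where $\Z^{r-1}$ is a cocompact lattice in $(\C^*)^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
Suppose that $\Gamma$ is not virtually reducible. Then it is infinite, and by \eqref{e:line} the set $O^*$ contains a minimal non-empty closed invariant set $\Lambda$. This set is indecomposable, and $\Gamma$ acts properly discontinuously on $\Omega(\Lambda)\supset O$ by Lemma \ref{l:basic}(2). By maximality, $O=\Omega(\Lambda)$.

The Kobayashi--Eisenman measure dominates $\mu$, so $\mu(\Omega/\Gamma_\Omega)<\infty$. By Selberg's lemma the finite subgroups of $\Gamma_\Omega$ have bounded order. Thus $\Omega$ is uniform by Proposition \ref{p:vol}. By Theorem \ref{t:rig}, $O=\Omega$ is a ball and $\Gamma=\Gamma_\Omega$ is a lattice.
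\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:1} and \ref{c:2}]
If $\Omega$ is bounded, then $\Lambda=\Omega^*$ has interior, so it is indecomposable. If $\Omega$ is divisible, apply Lemma \ref{l:basic}(3), (U1) and Theorem \ref{t:rig}. If $\Omega$ is $\C$-convex, then $\Omega=\Omega(\Lambda)$ and $\Lambda$ is $\C$-convex, hence connected \cite[Theorem 2.3.9]{APS}. Apply (U2) and Theorem \ref{t:rig}.
\end{proof}

\section{Groups which are neither complex hyperbolic nor virtually affine}\label{s:ex}

We use the following fact. If the eigenvalues of an element of $\mathrm U(n,1)$ do not all have the same modulus, then the largest modulus occurs only once.

\subsection{Joins of two balls} Let $1\le m\le n-2$. The join of two balls of dimensions $m$ and $n-m-1$ is divided by $\Gamma_1\times\Gamma_2\times\Z$, as in the proof of Theorem \ref{t:3}. Every finite index subgroup acts irreducibly on both summands, which have dimension at least two. So the group is not virtually affine. The factor $\Z$ shows that it is not complex hyperbolic. Hence case (3) of Theorem \ref{t:1} is needed for every $m$.

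\subsection{Spaces of matrices} The next construction is suggested by the castling transform of Sato and Kimura, which H.~Kato \cite{Ka} applied to projective structures.

\begin{proposition}\label{p:comp}
If $n+1$ is composite, there is a subgroup of $\PSL(n+1,\C)$ which is quasi-cocompact on a domain missing an algebraic hypersurface, and is neither complex hyperbolic nor virtually reducible.
\end{proposition}

\begin{proof}
Write $n+1=pq$ with $2\le p\le q$. Let $V$ be the space of $q\times p$ matrices, on which $\SL(q,\C)\times\SL(p,\C)$ acts irreducibly by $A\mapsto gAh^{-1}$. Put
\[
J=\mathrm{diag}(I_p,-I_{q-p}),\qquad\Omega=\{[A]:A^*JA\text{ is positive definite}\}.
\]
The determinant of the first $p$ rows does not vanish on $\Omega$. By Witt's theorem, the group $L=\SU(p,q-p)\times\SL(p,\C)$ acts transitively on $\Omega$, and the stabilizers are compact. So every cocompact lattice of $L$ divides $\Omega$.

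Such a lattice contains an element $(g,h)$ with $g$ unitary and $h$ having eigenvalues of different moduli, in both of the cases below. The largest modulus on $V$ then occurs at least $q$ times, so the group is not complex hyperbolic. It remains to choose the lattice Zariski dense in $\SL(q,\C)\times\SL(p,\C)$.

If $p<q$, take a product of cocompact lattices in the two factors \cite{Bo}, and apply Borel's density theorem.

If $p=q$, let $E=\mathbb Q(\sqrt[3]2)$, and let $\mathbf G$ be the special unitary group of the standard Hermitian form in $p$ variables for the extension $E(i)/E$. Then $\mathbf G(E\otimes\R)=\SU(p)\times\SL(p,\C)=L$. Since $\mathbf G$ is anisotropic, its integral points form a cocompact lattice in $L$. By Borel's density theorem for arithmetic groups, they are Zariski dense in the restriction of scalars of $\mathbf G$ to $\mathbb Q$. The complex points of this group form $\SL(p,\C)^3$, and our two projections are two of the three factors.
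\end{proof}

\subsection{The universal elliptic curve} The group $\SL(2,\Z)\ltimes\Z^2$ acts projectively and properly discontinuously on $O=(\C\setminus\R)\times\C$, by
\[
(\tau,z)\longmapsto\Big(\frac{a\tau+b}{c\tau+d},\ \frac{z+k\tau+l}{c\tau+d}\Big).
\]
The set $O$ is maximal, since each line $\tau=-l/k$ is fixed pointwise by an infinite subgroup. Its Kobayashi--Eisenman measure vanishes, because of the factor $\C$. A line invariant under a finite index subgroup of $\Z^2$ has the form $\tau=\text{constant}$, with $\tau=\infty$ allowed, and these lines have infinite orbits. So the group is not virtually affine, and it is not a lattice in $\PU(2,1)$, as it fixes a point. Thus the first alternative in Theorem \ref{t:4} cannot be strengthened to ``virtually affine''.

\end{document}
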